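\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\ch}{{\rm ch}}
\newcommand{\des}{{\rm des}}
\newcommand{\Des}{{\rm Des}}
\newcommand{\esd}{{\rm esd}}
\newcommand{\sd}{{\rm sd}}
\newcommand{\st}{{\rm st}}
\newcommand{\Hilb}{{\rm Hilb}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\tphi}{\widetilde{\varphi}}
\newcommand{\tgam}{\widetilde{\gamma}}

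\begin{document}
\title[Equivariant gamma-positivity]
{Equivariant gamma-positivity for colored binomial Eulerian polynomials and barycentric subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Athanasiadis wrote the binomial Eulerian polynomial for $r$-colored permutations as a sum of two $\gamma$-positive polynomials, and proved an equivariant version for $r=2$. This paper proves the equivariant version for every $r$, with a tableau rule for the $\gamma$-coefficients. It then extends the result from the simplex to all regular triangulations of the simplex and to all simplicial polytopes, for any group of symmetries. It also extends the real-rootedness theorem of Haglund and Zhang to the invariants of every Young subgroup, and shows that real-rootedness fails for general subgroups.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

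The colored binomial Eulerian polynomial
\[ \tA_{n,r}(t) \ := \ \sum_{m=0}^n \binom{n}{m} t^{n-m} A_{m,r}(t), \]
where $A_{m,r}(t)$ enumerates the elements of $\ZZ_r \wr \fS_m$ by descents, was introduced by Athanasiadis \cite{Ath20}. For $r=1$ it is the $h$-polynomial of the stellohedron \cite{PRW08}. The following statement combines the main theorem of \cite{Ath20} with its later strengthening by Haglund and Zhang. In it, $\Gamma_{n,r}$ is the $r$-fold edgewise subdivision of the barycentric subdivision of the $(n-1)$-simplex, and $\Delta(\Gamma)$ is a standard completion of a triangulated simplex $\Gamma$ to a sphere (see Section~\ref{sec:pre}).

\begin{theorem} \label{thm:old}
{\rm (\cite[Theorem~1.2]{Ath20}, \cite{HZ19})}
For $r \ge 2$ we have $\tA_{n,r}(t) = \tA^+_{n,r}(t) + \tA^-_{n,r}(t)$, where the summands are $\gamma$-positive with centers $n/2$ and $(n+1)/2$, and $\tA^+_{n,r}(t)$ is the $h$-polynomial of the flag polytopal sphere $\Delta(\Gamma_{n,r})$. Both summands are real-rooted, and the first interlaces the second.
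\end{theorem}

Han \cite{Han21} gave another proof of the $\gamma$-positivity, by continued fractions.

The two summands are the graded dimensions of $\fS_n$-representations $\tphi^\pm_{n,r}(t)$. Throughout the paper we write
\[ a = H(\bx;z) = \sum_{m \ge 0} h_m(\bx) z^m, \qquad b = H(\bx;tz). \]
The representations are defined in \cite[Theorem~8.1]{Ath20} by
\begin{align}
1 + \sum_{n \ge 1} \ch(\tphi^+_{n,r}(t)) \, z^n &= \frac{ab \, (b^{r-1} - t a^{r-1})}{b^r - t a^r}, \label{eq:def+} \\
\sum_{n \ge 1} \ch(\tphi^-_{n,r}(t)) \, z^n &= \frac{t \, ab \, (a^{r-1} - b^{r-1})}{b^r - t a^r}. \label{eq:def-}
\end{align}
Their equivariant $\gamma$-positivity was proven for $r=1$ by Shareshian and Wachs \cite{SW20} and for $r=2$ in \cite{Ath20}, where it was predicted for all $r$. We know of no earlier proof for $r \ge 3$.

Our first result confirms the prediction explicitly. An \emph{$r$-colored tableau} of shape $\lambda \vdash n$ is a pair $(Q,\varepsilon)$, where $Q$ is a standard Young tableau of shape $\lambda$ and $\varepsilon \in \{0,\dots,r-1\}^n$. An index $k<n$ is a \emph{descent} if $\varepsilon_k > \varepsilon_{k+1}$, or if $\varepsilon_k = \varepsilon_{k+1}$ and $k+1$ lies in a lower row of $Q$ than $k$. The index $n$ is a descent if $\varepsilon_n \ne 0$. A set of integers is \emph{sparse} if no two of its elements are consecutive.

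\begin{theorem} \label{thm:tab}
For all $n, r \ge 1$,
\[ \tphi^+_{n,r}(t) = \sum_i \tgam^+_{n,r,i} \, t^i (1+t)^{n-2i}, \qquad
   \tphi^-_{n,r}(t) = \sum_i \tgam^-_{n,r,i} \, t^i (1+t)^{n+1-2i}, \]
where the multiplicity of the irreducible representation indexed by $\lambda$ in $\tgam^+_{n,r,i}$ (respectively, $\tgam^-_{n,r,i}$) is the number of $r$-colored tableaux of shape $\lambda$ whose descent set is sparse, has $i$ elements and omits (respectively, contains) $n$.
\end{theorem}

This also solves Problems~8.3 and~8.7 of \cite{Ath20}, and the proof answers Question~9.2 there.

The representation $\tphi^+_{n,r}(t)$ is the equivariant $h$-polynomial $h_{\fS_n}(\Delta(\Gamma_{n,r}))$. Equivariant $\gamma$-positivity of such a polynomial is called the \emph{equivariant Gal phenomenon} \cite[Section~5]{SW20}. It does not follow from flagness, since it fails for the cross-polytope \cite[Example~8.5]{Ath20}. Our main result shows that it holds far beyond the sphere $\Delta(\Gamma_{n,r})$.

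\begin{theorem} \label{thm:main}
Let $n,r \ge 1$ and let $(\Sigma, G)$ be one of the following.
\begin{itemize}
\item[{\rm (a)}] $\Sigma = \Delta(\esd_r(\sd\, K))$, where $K$ is any regular triangulation of the $(n-1)$-simplex and $G \le \fS_n$ preserves $K$.
\item[{\rm (b)}] $\Sigma = \esd_r(\sd\, \partial P)$, where $P \subset \RR^n$ is any simplicial $n$-polytope with the origin in its interior and $G$ is a group of linear symmetries of $P$.
\end{itemize}
Then $h_G(\Sigma)$ is $\gamma$-positive with center $n/2$. Moreover, $\Sigma$ bounds a triangulated ball $B$, constructed in Section~\ref{sec:main}, such that $h_G(B) - h_G(\Sigma)$ is $\gamma$-positive with center $(n+1)/2$ and zero constant term.

For the trivial triangulation $K$ and $G = \fS_n$, these two polynomials are $\tphi^+_{n,r}(t)$ and $\tphi^-_{n,r}(t)$.
\end{theorem}

For $r=1$ and trivial $G$, the $\gamma$-positivity in (b) follows from Karu's theorem on the $cd$-index \cite{Ka06}. Equivariant $\gamma$-positivity is also known for Chow rings of matroids \cite{Li24} and for order polytopes of graded posets \cite{DH25}.

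Our last result strengthens the theorem of Haglund and Zhang, which is the case of the trivial subgroup.

\begin{theorem} \label{thm:roots}
Let $n,r \ge 1$ and let $p^\pm(t)$ be the graded dimension of the space of invariants of $\tphi^\pm_{n,r}(t)$ under a Young subgroup of $\fS_n$. Then $p^+(t)$ and $p^-(t)$ are real-rooted and $p^+(t)$ interlaces $p^-(t)$.
\end{theorem}

This fails for general subgroups (Example~\ref{ex:dihedral}). Thus $\gamma$-positivity in Theorem~\ref{thm:main} cannot be improved to real-rootedness of the isotypic components. Related real-rootedness results concern numerical specializations of Eulerian symmetric functions \cite{BV25} and colored multiset Eulerian polynomials \cite{Yan26}.

Section~\ref{sec:pre} collects background and Section~\ref{sec:tab} proves Theorem~\ref{thm:tab}. Section~\ref{sec:sheaves} proves a $\gamma$-positivity criterion for sheaves on a simplicial complex. Section~\ref{sec:main} combines it with the hard Lefschetz theorem to prove Theorem~\ref{thm:main}. Section~\ref{sec:roots} proves Theorem~\ref{thm:roots} and states two questions which we leave open.

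\section{Preliminaries}
\label{sec:pre}

This section fixes notation and states the known results needed for the first two theorems. Background can be found in \cite{StaCCA, StaEC2}. We set $[m]_t = 1 + t + \cdots + t^{m-1}$ for $m \ge 1$ and $[m]_t = 0$ for $m \le 0$.

\medskip
\noindent
\textbf{Gamma-positivity.}
Let $R(G)$ be the complex representation ring of a finite group $G$. We identify virtual representations with their characters and, for symmetric groups, with their Frobenius characteristics. An element of $R(G)[t]$ is \emph{$\gamma$-positive with center $d/2$} if it equals $\sum_{0 \le i \le d/2} \gamma_i t^i (1+t)^{d-2i}$ for genuine, possibly zero, representations $\gamma_i$.

A \emph{series} is an expression $\alpha = \sum_{m \ge 0} \alpha_m z^m$ with $\alpha_m \in R(\fS_m)[[t]]$. It is \emph{$\gamma$-positive of shift $e$} if each $\alpha_m$ is $\gamma$-positive with center $(m+e)/2$. Products of $\gamma$-positive series are $\gamma$-positive and their shifts add. Multiplication by $t$ raises the shift by two. For $c \ge 0$ we set
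\[ D_c = \frac{b^c - t a^c}{1-t}, \qquad N_c = \frac{a^c - b^c}{1-t}, \qquad T_c = \frac{N_c}{D_c}. \]
In particular,
\begin{equation} \label{eq:D1}
D_1 \ = \ 1 - \sum_{m \ge 2} t \, [m-1]_t \, h_m(\bx) z^m.
\end{equation}

\noindent
\textbf{Words.}
For a word $w = w_1 \cdots w_m$ on the positive integers, let $\bx_w = x_{w_1} \cdots x_{w_m}$, $\Des(w) = \{k : w_k > w_{k+1}\}$ and $\des(w) = |\Des(w)|$. We need two identities, due to Gessel and to Shareshian and Wachs \cite[Section~3]{SW20}:
\begin{align}
T_1 &= \sum_w \bx_w z^m \, t^{\des(w)} (1+t)^{m-1-2\des(w)}, \label{eq:G1} \\
ab/D_1 &= \sum_w \bx_w z^m \, t^{\des(w)} (1+t)^{m-2\des(w)}. \label{eq:G2}
\end{align}
Here $m$ is the length of $w$. The second sum ranges over all words with sparse descent set, including the empty word. The first ranges over the nonempty ones with $m-1 \notin \Des(w)$. This condition may be replaced by $1 \notin \Des(w)$, since ribbon Schur functions are invariant under rotation.

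Applying (\ref{eq:G1}) to an alphabet made of $c$ copies of $\bx$ gives the same formula for $T_c$. Ribbon Schur functions are Schur-positive, and remain so under this substitution. Hence $T_c$ is $\gamma$-positive of shift $-1$.

\medskip
\noindent
\textbf{Face rings.}
Let $G$ act simplicially on a complex $\Sigma$. We write $\Hilb(\Sigma)$ for the graded permutation representation on the monomials of the face ring $\CC[\Sigma]$. Suppose that $\Sigma$ is Cohen--Macaulay and that a linear system of parameters spans a $G$-invariant space $\Theta$. Then $\CC[\Sigma] \cong \CC[\Sigma]/(\Theta) \otimes {\rm Sym}(\Theta)$, so the quotient has graded character $g \mapsto \det(1 - tg|_\Theta) \, \Hilb(\Sigma)(g)$; see \cite[Section~1]{Ste94}.

Now let $G$ be a group of linear symmetries of an $n$-polytope $P \subset \RR^n$ with the origin in its interior, and set $\delta(g) = \det(1 - tg|_{\RR^n})$. For an invariant triangulation $\Sigma$ of $\partial P$ we use the parameters $\theta_i = \sum_v v_i x_v$, $1 \le i \le n$, where $v_i$ is the $i$th coordinate of the vertex $v$. For an invariant triangulation $B$ of $P$ we add $\sum_v x_v$. The quotients are the \emph{equivariant $h$-polynomials}
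\begin{equation} \label{eq:hG}
h_G(\Sigma) = \delta \cdot \Hilb(\Sigma), \qquad h_G(B) = (1-t) \, \delta \cdot \Hilb(B).
\end{equation}
They depend only on $\delta$ and on the abstract simplicial action.

We use the hard Lefschetz theorem in the following form \cite{Mc93, FK10}. Identify the face ring of a complete simplicial fan in $\RR^d$ with its ring of continuous conewise polynomial functions. Let $A = \bigoplus_{j=0}^d A_j$ be the quotient by the ideal generated by the linear functions. If $\ell$ is conewise linear and strictly convex, then $\ell^{d-2j} : A_j \to A_{d-j}$ is bijective for $j \le d/2$.

\medskip
\noindent
\textbf{Subdivisions.}
We write $\sd$ and $\esd_r$ for barycentric and $r$-fold edgewise subdivision. The latter is only applied to order complexes of posets, with the vertices of each face ordered as in the poset. Poset automorphisms therefore act on the result \cite[Proposition~7.1]{Ath20}. The vertices of $\esd_r(\Sigma)$ are the monomials of degree $r$ in $\CC[\Sigma]$. Multiplying them out gives a bijection from the monomials of degree $k$ in $\CC[\esd_r(\Sigma)]$ to those of degree $rk$ in $\CC[\Sigma]$; see \cite{BR05}. This bijection is clearly equivariant.

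Let $\Gamma$ triangulate the simplex with vertices $e_1,\dots,e_n \in \RR^n$, and let $\Gamma_J$ be its restriction to the face spanned by $\{e_j : j \in J\}$. The complex $\Delta(\Gamma)$ consists of the sets $F \cup \{-e_i : i \in I\}$ with $F \in \Gamma_J$ and $I \cap J = \varnothing$. It triangulates the boundary of the cross-polytope \cite[Section~4]{Ath20}. The triangulation $\Gamma$ is \emph{regular} if its facets are the maximal domains of linearity of a convex function.

\section{Colored tableaux and the proof of Theorem~\ref{thm:tab}}
\label{sec:tab}

This section reduces the case of $r$ colors to that of one color. Set
\[ \psi^+_r = \frac{D_{r-1}}{D_r}, \qquad \psi^-_r = \frac{t N_{r-1}}{D_r}. \]
These are the series of the colored derangement representations of \cite[Theorem~7.2]{Ath20}. The right-hand sides of (\ref{eq:def+}) and (\ref{eq:def-}) are $ab \, \psi^+_r$ and $ab \, \psi^-_r$.

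\begin{lemma} \label{lem:factor}
The series $\Xi_r = (1 - t \, T_1 T_{r-1})^{-1}$ is $\gamma$-positive of shift $0$, and
\[ \psi^+_r = \Xi_r \, D_1^{-1}, \qquad \psi^-_r = t \, T_{r-1} \, \Xi_r \, D_1^{-1}. \]
\end{lemma}

\begin{proof}
The series $t \, T_1 T_{r-1}$ is $\gamma$-positive of shift $0$ and divisible by $z$, which gives the first claim. The identity
\[ (b - ta)(b^{r-1} - t a^{r-1}) - t (a-b)(a^{r-1} - b^{r-1}) = (1-t)(b^r - t a^r) \]
says that $D_r = D_1 D_{r-1} - t N_1 N_{r-1} = D_1 D_{r-1} (1 - t \, T_1 T_{r-1})$. Both formulas follow.
\end{proof}

\noindent
\emph{Proof of Theorem~\ref{thm:tab}.}
Consider words whose letters are positive integers with a color in $\{0,\dots,r-1\}$. Letters are compared first by color and then by value. For a word of length $n$, declare $n$ to be an additional descent if the last letter has nonzero color. Every word factors uniquely as
\[ u_0 (v_1 u_1) \cdots (v_p u_p) \quad \text{or} \quad u_0 (v_1 u_1) \cdots (v_p u_p) \, v_{p+1}, \]
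where the letters of the $u_i$ have color zero, those of the $v_i$ do not, and only $u_0$ may be empty. The second case occurs exactly when $n$ is a descent.

The last position of each $v_i$ is a descent and the last position of each $u_i$ is not. Hence the descent set is sparse if and only if
\begin{itemize}
\item every factor, as an ordinary word, has sparse descent set,
\item no $v_i$ has a descent in its next to last position, and
\item no $u_i$ with $i \ge 1$ has a descent in its first position.
\end{itemize}
Give such a word $w$, with $d$ descents, the weight $\bx_w z^n t^d (1+t)^{n-2d}$ in the first case and $\bx_w z^n t^d (1+t)^{n+1-2d}$ in the second, where $\bx_w$ ignores colors. By (\ref{eq:G1}) and (\ref{eq:G2}), the factor $u_0$ contributes $ab/D_1$, each pair $v_i u_i$ contributes $t \, T_{r-1} T_1$, and $v_{p+1}$ contributes $t \, T_{r-1}$. By Lemma~\ref{lem:factor}, the total weights in the two cases are $ab \, \psi^+_r$ and $ab \, \psi^-_r$.

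The descent set of a colored word depends only on its color vector $\varepsilon$ and on the descent set of the uncolored word. The RSK correspondence gives $\sum_{\Des(w) = S} \bx_w = \sum_{\Des(Q) = S} s_{{\rm shape}(Q)}(\bx)$, where $Q$ ranges over standard Young tableaux. Applying this for each $\varepsilon$ completes the proof.
\qed

\medskip
Taking dimensions shows that the $\gamma$-coefficients of $\tA^\pm_{n,r}(t)$ count the elements of $\ZZ_r \wr \fS_n$ with the same conditions on their descent sets.

The equivariant analogue of $A_{n,r}(t)$ in \cite[Section~9]{Ath20} has palindromic parts $\varphi^+_{n,r}$ and $\varphi^-_{n,r}$, with series $ab \, D_{r-2}/D_r$ and $t \, ab \, N_{r-2}/D_r$. The next statement answers \cite[Question~9.2]{Ath20}.

\begin{corollary}
Both $\varphi^+_{n,r}$ and $\varphi^-_{n,r}$ are $\gamma$-positive for all $n \ge 1$ and $r \ge 2$.
\end{corollary}

\begin{proof}
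The two series equal $(ab \, \psi^\pm_{r-1}) \, \psi^+_r$. The first factor is $\gamma$-positive by Theorem~\ref{thm:tab} and the second by \cite[Theorem~7.2]{Ath20}.
\end{proof}

\section{Sheaves on simplicial complexes}
\label{sec:sheaves}

This section proves the positivity statement behind Theorem~\ref{thm:main}. Its induction, which passes to skeleta and cokernels, is modeled on Karu's work on the $cd$-index \cite{Ka06}. For the constant sheaf the conclusion is a form of the $\gamma$-positivity of Chow polynomials \cite{FMV24, Li24}.

Let a finite group $G$ act simplicially on a finite complex $K$. The empty set counts as a face, and $G_F$ is the setwise stabilizer of a face $F$.

\medskip
\noindent
\textbf{Families.}
A \emph{family} $M$ assigns to each $F \in K$ an element $M(F)$ of $R(G_F)[[t]]$, compatibly with conjugation. For a series $\alpha$, define the family $\alpha \star M$ by
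\begin{equation} \label{eq:star}
(\alpha \star M)(E)(g) \ = \sum_{F \supseteq E, \ gF = F} \alpha_{|F \sm E|}(g|_{F \sm E}) \, M(F)(g), \qquad g \in G_E.
\end{equation}
Equivalently, $(\alpha \star M)(E)$ is obtained by inducing $\alpha_{|F \sm E|} \otimes M(F)$ from $G_E \cap G_F$ to $G_E$ and summing over the $G_E$-orbits of faces $F \supseteq E$. The character of a product $\alpha\beta$ at a permutation is a sum over the splittings of its ground set into two invariant subsets. Therefore
\[ (\alpha\beta) \star M \ = \ \alpha \star (\beta \star M). \]

We call $M$ \emph{$\gamma$-positive of level $d$} if each $M(F)$ is $\gamma$-positive with center $(d - |F|)/2$. Restriction, tensor product and induction preserve genuine representations. So if $M$ is $\gamma$-positive of level $d$ and $\alpha$ is $\gamma$-positive of shift $e$, then $\alpha \star M$ is $\gamma$-positive of level $d+e$.

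\medskip
\noindent
\textbf{Sheaves.}
A \emph{sheaf} $\cS$ on $K$ consists of finite-dimensional complex vector spaces $\cS(F)$, with functorial maps $\cS(E) \to \cS(F)$ for $E \subseteq F$. It is a \emph{$G$-sheaf} if it carries a compatible action of $G$. For $E \in K$, let $C^\bullet(E,\cS)$ be the complex with
\[ C^i(E,\cS) \ = \bigoplus_{F \supseteq E, \ |F| = i} \cS(F) \]
and the simplicial coboundary. We call $\cS$ \emph{$m$-exact} if, for every $E \in K$, this complex has no cohomology in positions $i < m$. An $m$-exact sheaf is also $(m-1)$-exact.

\begin{lemma} \label{lem:coker}
Let $\cS_1 \to \cS_2$ be a map of sheaves which is injective at all faces with at most $m+1$ vertices. If $\cS_1$ is $(m+1)$-exact and $\cS_2$ is $m$-exact, then the cokernel $\cS_3$ is $m$-exact.
\end{lemma}

\begin{proof}
Truncate the three complexes after position $m+1$. They then form a short exact sequence, and their cohomology in positions at most $m$ is unchanged. For $i<m$, the outer terms of $H^i(\cS_2) \to H^i(\cS_3) \to H^{i+1}(\cS_1)$ vanish.
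\end{proof}

For a $G$-sheaf $\cS$ and $m \in \ZZ$, define the families $\cS\langle m \rangle$ and $\Phi_m(\cS)$ by
\[ \cS\langle m \rangle(F) = [m - |F| + 1]_t \, \cS(F), \qquad \Phi_m(\cS) = D_1^{-1} \star \cS\langle m \rangle. \]

\begin{proposition} \label{prop:key}
If the $G$-sheaf $\cS$ is $m$-exact, then $\Phi_m(\cS)$ is $\gamma$-positive of level $m$.
\end{proposition}

\begin{proof}
We use induction on $m$. For $m<0$ we have $\Phi_m(\cS) = 0$, so let $m \ge 0$.

Let $\cS^\circ$ be the family which equals $\cS(F)$ if $|F| = m$ and is zero otherwise. It is $\gamma$-positive of level $m$. Let $\cS'$ be the $G$-sheaf
\[ \cS'(E) \ = \bigoplus_{F \supseteq E, \ |F| = m} \cS(F), \]
whose maps are the projections. Since $[j+1]_t = (1+t)[j]_t - t[j-1]_t$ for every $j \ne 0$, we have
\[ \cS\langle m \rangle \ = \ (1+t) \, \cS\langle m-1 \rangle - t \, \cS\langle m-2 \rangle + \cS^\circ. \]
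By (\ref{eq:D1}) we also have $D_1 \star \cS^\circ = \cS^\circ - t \, \cS'\langle m-2 \rangle$. Applying $D_1^{-1}$ to both identities and combining them gives
\begin{equation} \label{eq:rec}
\Phi_m(\cS) \ = \ \cS^\circ + (1+t) \, \Phi_{m-1}(\cS) + t \left( \Phi_{m-2}(\cS') - \Phi_{m-2}(\cS) \right).
\end{equation}

The maps of $\cS$ define a map of $G$-sheaves $\cS \to \cS'$. Let $\cS''$ be its cokernel. For $|E| < m$, exactness of $C^\bullet(E,\cS)$ in position $|E|$ says that $\cS(E)$ embeds in the sum of the $\cS(F)$ with $F \supset E$ and $|F| = |E|+1$. By downward induction on $|E|$, the map $\cS(E) \to \cS'(E)$ is injective whenever $|E| \le m$. Hence the difference in (\ref{eq:rec}) equals $\Phi_{m-2}(\cS'')$.

The complex $C^\bullet(E,\cS')$ is the direct sum, over the faces $F \supseteq E$ with $m$ vertices, of $\cS(F)$ tensored with the augmented cochain complex of the simplex $2^{F \sm E}$. That complex is exact unless $F = E$, in which case it is concentrated in position $m$. Thus $\cS'$ is $m$-exact, and $\cS''$ is $(m-2)$-exact by Lemma~\ref{lem:coker}. By induction, all three terms of (\ref{eq:rec}) are $\gamma$-positive of level $m$.
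\end{proof}

\section{Simplicial polytopes and the proof of Theorem~\ref{thm:main}}
\label{sec:main}

This section proves a common generalization of the two cases of Theorem~\ref{thm:main}. Let $P \subset \RR^n$ be a simplicial $n$-polytope with the origin in its interior. Let $\Delta$ be its boundary complex and $G$ a group of linear symmetries of $P$. Let $K$ be a $G$-invariant induced subcomplex of $\Delta$, and let $U$ be the set of vertices of $\Delta$ outside $K$. We call $K$ \emph{admissible} if, for every face $S \subseteq U$ of $\Delta$, the complex
\[ K^S \ = \ \{ F \in K : F \cup S \in \Delta \} \]
is Cohen--Macaulay over $\CC$ of dimension $n - |S| - 1$.

Let $\widehat{K}$ be the order complex of the poset of all faces of $K$. We place each nonempty face at its barycenter and the empty face at the origin, so that $\widehat{K}$ is a cone over $\sd\, K$. Let $B = B_r(P,K)$ consist of the sets $\tau \cup S$, where $S \subseteq U$ is a face of $\Delta$ and $\tau \in \esd_r(\widehat{K^S})$. The polytope $P$ is triangulated by the cones from the origin over the faces of $\Delta$. Each such cone is the join of a cone over a face of $K$ with a subset of $U$, and $B$ subdivides the first factor. Thus $B$ is a $G$-invariant triangulation of $P$. Its boundary $\partial B$ consists of the faces with $\tau \in \esd_r(\sd\, K^S)$.

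\begin{theorem} \label{thm:general}
Let $K$ be admissible and $r \ge 1$. Then $h_G(\partial B)$ is $\gamma$-positive with center $n/2$, and $h_G(B) - h_G(\partial B)$ is $\gamma$-positive with center $(n+1)/2$ and zero constant term.
\end{theorem}

For $F \in K$, let $\st\, F = \{ S : S \cup F \in \Delta\}$ be its closed star in $\Delta$ and set
\[ \cA(F) \ = \ \CC[\st\, F] / (\theta_1,\dots,\theta_n) \ = \ \bigoplus_j \cA_j(F). \]
The projections $\CC[\st\, E] \to \CC[\st\, F]$, for $E \subseteq F$, make each $\cA_j$ a $G$-sheaf on $K$. We also write $\cA$ for the family $\sum_j \cA_j t^j$. The star is Cohen--Macaulay with system of parameters $\theta_1,\dots,\theta_n$, so that
\begin{equation} \label{eq:charA}
\cA(F) \ = \ \delta \cdot \Hilb(\st\, F).
\end{equation}

\begin{lemma} \label{lem:formula}
We have $h_G(\partial B) = (\psi^+_r \star \cA)(\varnothing)$ and $h_G(B) - h_G(\partial B) = (\psi^-_r \star \cA)(\varnothing)$.
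\end{lemma}

\begin{proof}
For $F \in K$, let $L(F)$ be the graded permutation representation of $G_F$ on the monomials in the variables $x_u$, $u \in U$, whose support $S$ satisfies $F \cup S \in \Delta$. For $g \in G_F$, let $\delta_F(g) = \prod_i (1 - t^{\lambda_i})$, where the $\lambda_i$ are the cycle lengths of $g$ on $F$. Define the family $M(F) = \delta \cdot L(F)/\delta_F$.

Sort the monomials of $\CC[\st\, E]$ according to the union $F$ of $E$ with the part of their support outside $U$. This is a face of $K$, because $K$ is induced. The monomials fixed by $g \in G_E$ with given $F = gF$ have generating function $t^{|F \sm E|} L(F)(g)/\delta_F(g)$. By (\ref{eq:charA}),
\begin{equation} \label{eq:AM}
\cA \ = \ b \star M.
\end{equation}

A monomial of degree $k$ in $\CC[\esd_r(\widehat{K})]$ corresponds to a multichain $F_1 \supseteq \cdots \supseteq F_{rk}$ of faces of $K$. This in turn corresponds to the face $F = F_1$ together with the function $f : F \to \{1,\dots,rk\}$ which counts the $F_i$ containing each vertex; for $k=0$ we take $F = \varnothing$. The monomials of $\CC[B]$ are the products of such a monomial with one counted by $L(F)$. The product belongs to $\CC[\partial B]$ exactly when no $F_i$ is empty, that is, when $k=0$ or $f$ takes the value $rk$.

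A permutation $g$ of $F$ with $c$ cycles fixes $j^c$ functions $F \to \{1,\dots,j\}$. Moreover,
\[ (a/b)^j \ = \ \exp \Big( j \sum_{i \ge 1} (1 - t^i) \, p_i(\bx) \, z^i/i \Big) \]
is the series of the characters $g \mapsto j^c \, \delta_F(g)$. Therefore (\ref{eq:hG}) gives $h_G(B) = (\alpha \star M)(\varnothing)$ and $h_G(\partial B) = (\beta \star M)(\varnothing)$, where
\begin{align}
\alpha &= (1-t) \sum_{k \ge 0} t^k (a/b)^{rk} \ = \ b \, (\psi^+_r + \psi^-_r), \label{eq:alpha} \\
\beta &= 1 + \sum_{k \ge 1} t^k \big( (a/b)^{rk} - (a/b)^{rk-1} \big) \ = \ b \, \psi^+_r. \label{eq:beta}
\end{align}
The lemma now follows from (\ref{eq:AM}).
\end{proof}

The next lemma is a variant of the exactness of the partition complex \cite{AY21}.

\begin{lemma} \label{lem:exact}
If $K$ is admissible, then $\cA_j$ is $(n-j)$-exact for every $j$.
\end{lemma}

\begin{proof}
We first show that the sheaf $\cR_j(F) = \CC[\st\, F]_j$ is $(n-j)$-exact. Its maps send each monomial to itself or to zero, so $C^\bullet(E,\cR_j)$ splits into one summand for each monomial of degree $j$. If the monomial has support $Y$, the summand has one basis element for each $F \in K$ with $F \supseteq E$ and $F \cup Y \in \Delta$. Assume that the summand is nonzero.

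Suppose that $Y$ contains a vertex $v$ of $K$ outside $E$. Since $K$ is induced, adding or removing $v$ preserves these conditions on $F$. The summand is then the augmented cochain complex of a cone, and is exact.

Otherwise, put $S = Y \cap U$. The summand is the augmented cochain complex of the link of $E$ in $K^S$, with $F \sm E$ in position $|F|$. By Reisner's criterion it is exact in positions below $n - |S|$, and $|S| \le j$. This proves the claim.

Now let $\cR^{(k)}$ be the quotient of $\cR = \bigoplus_j \cR_j$ by $\theta_1,\dots,\theta_k$. These forms are a regular sequence on every $\CC[\st\, F]$. Hence $\cR^{(k)}_j$ is the cokernel of the injective map $\theta_k : \cR^{(k-1)}_{j-1} \to \cR^{(k-1)}_j$. By Lemma~\ref{lem:coker} and induction on $k$, it is $(n-j)$-exact. Finally, $\cA_j = \cR^{(n)}_j$.
\end{proof}

\noindent
\emph{Proof of Theorem~\ref{thm:general}.}
Let $\ell = \sum_v x_v$, summed over the vertices of $P$. As a function on the fan over $\Delta$ this is the gauge function of $P$, so it is strictly convex and $G$-invariant.

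Fix $F \in K$ and put $d = n - |F|$. The star of $F$ projects to a complete simplicial fan in $\RR^n/{\rm span}(F) \cong \RR^d$. Using $|F|$ of the linear forms to eliminate the variables $x_v$, $v \in F$, identifies $\cA(F)$ with the ring $A$ of that fan. After subtracting a linear function which agrees with it on $F$, the function $\ell$ descends to a strictly convex function on that fan. So $\ell^{d-2j} : \cA_j(F) \to \cA_{d-j}(F)$ is a $G_F$-isomorphism for $j \le d/2$.

Let $\cP_j$ be the cokernel of the map of $G$-sheaves $\ell : \cA_{j-1} \to \cA_j$. The Lefschetz decomposition of the rings $\cA(F)$ says that
\[ \cA \ = \sum_{0 \le j \le n/2} t^j \, \cP_j \langle n-2j \rangle. \]
The map $\cA_{j-1}(F) \to \cA_j(F)$ is injective when $2j-1 \le d$, that is, when $|F| \le n-2j+1$. By Lemmas~\ref{lem:coker} and~\ref{lem:exact}, the sheaf $\cP_j$ is $(n-2j)$-exact. Proposition~\ref{prop:key} now shows that
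\[ D_1^{-1} \star \cA \ = \sum_{0 \le j \le n/2} t^j \, \Phi_{n-2j}(\cP_j) \]
is $\gamma$-positive of level $n$. By Lemma~\ref{lem:factor},
\[ \psi^+_r \star \cA = \Xi_r \star (D_1^{-1} \star \cA), \qquad \psi^-_r \star \cA = (t \, T_{r-1} \Xi_r) \star (D_1^{-1} \star \cA). \]
These families are $\gamma$-positive of levels $n$ and $n+1$, and the second is divisible by $t$. Evaluating at the empty face and applying Lemma~\ref{lem:formula} completes the proof.
\qed

\medskip
\noindent
\emph{Proof of Theorem~\ref{thm:main}.}
For (b), take $K = \Delta$. Then $U$ is empty, $K$ is admissible and $\partial B = \Sigma$.

For (a), choose a convex function which certifies the regularity of $K$. Average it over $G$ and extend it to a positively homogeneous function $\omega$ on the nonnegative orthant. For $x \in \RR^n$, let $x^+$ have coordinates $\max(x_i,0)$, and consider
\[ \omega(x^+) + C \, (|x_1| + \cdots + |x_n|). \]
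This function is $G$-invariant and linear on each cone over a face of $\Delta(K)$. It is strictly convex across the walls inside an orthant, because $\omega$ is strictly convex on each restriction $K_J$. For large $C$ it is also strictly convex across the walls in coordinate hyperplanes, and positive away from the origin. The set $P$ where it is at most one is then a $G$-invariant simplicial polytope, whose boundary complex is equivariantly isomorphic to $\Delta(K)$.

The subcomplex $K$ of $\Delta(K)$ is induced. For $S = \{-e_i : i \in I\}$ we have $K^S = K_J$, where $J$ is the complement of $I$. This is a triangulated simplex of dimension $n - |S| - 1$, so $K$ is admissible. Since $\partial B \cong \Delta(\esd_r(\sd\, K))$, Theorem~\ref{thm:general} applies.

If $K$ is trivial, we may take $P$ to be the cross-polytope. Then $\cA(F) \cong \CC[x_i : e_i \notin F]/(x_i^2)$, whose graded Frobenius characteristic is the coefficient of $z^{n-|F|}$ in $ab$. For $G = \fS_n$, it follows that $(\psi^\pm_r \star \cA)(\varnothing)$ is the coefficient of $z^n$ in $ab \, \psi^\pm_r$, namely $\tphi^\pm_{n,r}(t)$.
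\qed

\section{Real-rootedness and the proof of Theorem~\ref{thm:roots}}
\label{sec:roots}

This section separates the two roles of $t$ in (\ref{eq:alpha}) and (\ref{eq:beta}). We prove real-rootedness in one variable for each value of the other, and then restrict to a line.

Let $f, g \in \RR[y]$ be real-rooted with nonnegative coefficients. We say that $f$ \emph{interlaces} $g$, and write $f \preceq g$, if their zeros weakly alternate, starting from the largest zero of $g$ and moving left. The zero polynomial counts as real-rooted, with $0 \preceq f \preceq 0$. We use the following known facts.

\begin{itemize}
\item[(R1)] Polynomials $f,g$ with nonnegative coefficients satisfy $f \preceq g$ if and only if $\kappa g + \nu f$ and $\kappa g + \nu y f$ are real-rooted for all $\kappa, \nu \ge 0$ \cite[Lemma~2.5]{SV15}. Also, $f \preceq g$ implies $g \preceq yf$.

\item[(R2)] Consider the polynomials $f$ for which $(1-y)^{\deg f + 1} \sum_{j \ge 0} f(j) y^j$ has only real nonpositive zeros. This class is closed under products \cite{Wa92}.

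\item[(R3)] Let $W$ be real-rooted with nonnegative coefficients and write $[r]_y^n \, W(y) = \sum_{i=0}^{r-1} y^i W_i(y^r)$. Then $W_j \preceq W_i$ for $i < j$. This is in \cite{AW24} for $n=0$, and multiplication by $[r]_y$ preserves it \cite{Jo18, Zh18}. In particular, $W_1 + \cdots + W_{r-1} \preceq W_0$ if $W_0 \ne 0$.

\item[(R4)] If a monic polynomial depends analytically on a parameter in an open interval and is always real-rooted, then its zeros can be labeled by analytic functions of the parameter (Rellich; see \cite[Theorem~5.1]{AKLM98}).
\end{itemize}

\medskip
\noindent
\emph{Proof of Theorem~\ref{thm:roots}.}
Let the Young subgroup have blocks of sizes $\mu_1, \mu_2,\dots$. Then $p^\pm(t)$ is the coefficient of $\bx^\mu z^n$ in $ab \, \psi^\pm_r$. Let $f(j,u)$ be the coefficient of $\bx^\mu z^n$ in $a (a/b)^j$ at $t = -u$. Thus $f = \prod_i f_{\mu_i}$, where $f_m(j,u)$ is the coefficient of $z^m$ in $(1+uz)^j/(1-z)^{j+1}$. This is a polynomial of degree $m$ in each of $j$ and $u$. Summing a geometric series gives
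\[ \sum_{j \ge 0} f_m(j,u) \, y^j \ = \ \frac{(1+uy)^m}{(1-y)^{m+1}}. \]
Hence
\[ W(y,u) \ := \ (1-y)^{n+1} \sum_{j \ge 0} f(j,u) \, y^j \]
is a polynomial of degree at most $n$ in each variable. Its constant term in $y$ is $f(0,u) = 1$, and its coefficient of $y^n$ is $(-1)^n f(-1,u) = u^n$. By (R2), for each $u > 0$ it is real-rooted in $y$ with nonnegative coefficients.

Put $q(0,u) = 1$ and $q(j,u) = f(j,u) - f(j-1,u)$ for $j \ge 1$. Equations (\ref{eq:alpha}) and (\ref{eq:beta}), multiplied by $a$, give
\[ p^+(t) = \sum_{k \ge 0} q(rk,-t) \, t^k, \qquad p^-(t) = \sum_{k \ge 0} \sum_{i=1}^{r-1} q(rk+i,-t) \, t^{k+1}. \]
Moreover, $\sum_j q(j,u) y^j = [r]_y^n \, W(y,u)/(1-y^r)^n$. Define $W_i(y,u)$ as in (R3) and let $W_* = W_1 + \cdots + W_{r-1}$. Then
\begin{equation} \label{eq:diag}
(1-t)^n p^+(t) = W_0(t,-t), \qquad (1-t)^n p^-(t) = t \, W_*(t,-t).
\end{equation}

Fix $\kappa > 0$, $\nu \ge 0$ and $e \in \{0,1\}$, and set $Z(y,u) = \kappa W_0 + \nu y^e W_*$. By (R1) and (R3), for each $u>0$ this polynomial is real-rooted in $y$ with nonnegative coefficients. It has degree $n$ in $y$, leading coefficient at least $\kappa u^n$ and constant term at least $\kappa$. All its coefficients are polynomials in $u$ of degree at most $n$. Consequently its zeros are negative, stay bounded as $u \to \infty$, and stay away from $0$ as $u \to 0$.

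By (R4), label the zeros by analytic functions $y_1(u),\dots,y_n(u)$ on $(0,\infty)$. Each function $y_i(u) + u$ is negative for small $u$ and positive for large $u$, so it has a zero. The polynomial $Z(-u,u)$ is the product of these $n$ functions with a nonvanishing factor. It therefore has at least $n$ positive zeros, counted with multiplicity.

By (\ref{eq:diag}), the polynomial $\kappa p^+(t) + \nu t^{e-1} p^-(t)$ has at least $n$ negative zeros. Its degree is at most $n$, so it is real-rooted. The same holds for $\kappa = 0$ by passing to the limit. Now (R1) gives $p^-(t)/t \preceq p^+(t)$, and hence $p^+(t) \preceq p^-(t)$.
\qed

\begin{example} \label{ex:dihedral} \rm
Let $n=4$, $r=1$ and let $G \le \fS_4$ be dihedral of order eight. The permutation representation on its cosets has characteristic $s_{(4)} + s_{(2,2)}$. The standard tableaux of these two shapes have descent sets $\varnothing$, $\{2\}$ and $\{1,3\}$. By Theorem~\ref{thm:tab}, the $G$-invariants of $\tphi^+_{4,1}(t)$ have graded dimension
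\[ (1+t)^4 + t(1+t)^2 + t^2. \]
This polynomial has no real zeros, since the quadratic form $X^2 + XY + Y^2$ is positive definite.
\qed
\end{example}

Theorem~\ref{thm:roots} concerns the pairings of $\tphi^\pm_{n,r}(t)$ with Young permutation modules. We have not been able to decide the corresponding statement for irreducible modules.

\begin{question}
Is the graded multiplicity of each irreducible $\fS_n$-representation in $\tphi^\pm_{n,r}(t)$ real-rooted?
\end{question}

Regularity enters the proof of Theorem~\ref{thm:main} only through the hard Lefschetz theorem, whereas simpliciality is used throughout. We do not know whether either hypothesis is necessary.

\begin{question}
Does the $\gamma$-positivity of $h_G(\Sigma)$ in Theorem~\ref{thm:main} extend to nonregular triangulations and to nonsimplicial polytopes?
\end{question}

\end{document}
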